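# SMOOTH CHOW QUOTIENTS OF HOMOGENEOUS VARIETIES

Claude

*Autonomous unpublished manuscript*

**Contents**

**Introduction.**

**Chapter 0. Chow quotients by a maximal torus.**
0.1. Limit cycles. 0.2. Maps from the Chow quotient.

**Chapter 1. Smooth quotients.**
1.1. Flag varieties and stable maps. 1.2. Quotients which are projective spaces. 1.3. The spinor tenfold.

**Chapter 2. Two obstructions to factoriality.**
2.1. Separation of variables. 2.2. Hexagons. 2.3. Roots of order two.

**Chapter 3. The classification.**
3.1. Basic obstructed weights. 3.2. The list of smooth Chow quotients.

**References.**

## Introduction.

Let $X=G/P$ be a complex projective homogeneous variety and $H\subset G$ a maximal torus. The Chow quotient $X/\!/H$ parametrizes the closures of general orbits and the cycles into which they degenerate. Kapranov [9, Theorem 4.1.8] proved that for the Grassmannian $G(2,n)$ this quotient is the moduli space $\overline M_{0,n}$ of stable curves. In particular it is smooth.

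In this paper we find the exact extent of this phenomenon. For simple $G$, the variety $X/\!/H$ is smooth **if and only if**, up to a diagram automorphism, $X$ is one of the following (Theorem 3.2.1):

a) a variety $F(K;n)$ of flags in $\mathbf C^n$ whose set of dimensions $K$ lies in $\{1,2,n-1\}$;

b) a quadric with the orthogonal group, or $P^{2n-1}$ with the symplectic group;

c) the orthogonal Grassmannian $OG(3,8)$ or the spinor tenfold $OG(5,10)$.

In all other cases even the normalization of $X/\!/H$ fails to be locally factorial. For semisimple $G$ the quotient is smooth exactly when every factor of $X$ is on the list.

Case a) contains two new infinite series of smooth quotients, and both are moduli spaces (Theorem 1.1.3). Fix $n$ hyperplanes in general position in $P^{n-2}$. Then $F(2,n-1;n)/\!/H$ is the space of $n$-pointed stable maps of genus 0 and degree 1 to $P^{n-2}$ which take the $i$-th point into the $i$-th hyperplane. The quotient $F(1,2,n-1;n)/\!/H$ is its universal curve. Forgetting the $(n-1)$-dimensional member of the flag amounts to forgetting the map, and returns Kapranov's theorem.

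The problem of extending that theorem to other homogeneous varieties is raised in [1], and several cases were known. The quotient of the complete flag variety of $\mathbf C^4$ is smooth by Corey and Olarte [5] and by Barban, Occhetta and Solá Conde [1]. The spinor tenfold was treated by Corey [4]. Occhetta and Solá Conde [15] computed the normalized quotients of quadrics and of $F(1,n-1;n)$. We include short proofs of these cases which require no normalization. For extensions to subtori acting on $G(2,n)$, which we do not consider, see [13, 6].

On the negative side, $G(3,6)/\!/H$ is singular [14], and Keel and Tevelev [11] found bad boundary singularities for larger Grassmannians. Bianco and Solá Conde [3] showed that the normalized quotient of the complete flag variety of type $C_2$ has two nodes.

The difficulty in a classification is that a singular point of one quotient could be resolved when the group or the flag is enlarged. We use families of arcs made from two opposite root subgroups. In each orbit of the limit cycle at most one of the two parameters is visible. This forces the order of a greatest common divisor to be a sum of functions of one parameter each (§2.1). Two obstructions follow, which depend only on a few roots and so persist in all larger varieties.

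## Chapter 0. CHOW QUOTIENTS BY A MAXIMAL TORUS.

### (0.1) Limit cycles.

**(0.1.1)** Let $G$ be an adjoint semisimple group over $\mathbf C$, acting faithfully on $X=G/P$. Let $H$ be a maximal torus of dimension $r$, with root system $R$ and Weyl group $W$. The character lattice of $H$ is the root lattice $Q$. The variety $X$ is given by a set $K$ of nodes of the Dynkin diagram, numbered as in Bourbaki. We write, for instance, $A_{n-1}(K)=F(K;n)$.

For a fixed point $p\in X$ let $R_p\subset R$ be the set of weights of $T_pX$. The big cell $U_p$ centered at $p$ has coordinates $y_\delta$, $\delta\in R_p$, with $y_\delta(tx)=\delta(t)y_\delta(x)$.

By a *weight of $X$* we mean a $W$-conjugate $\lambda$ of a sum of fundamental weights $\omega_k$, $k\in K$. It gives an equivariant morphism $X\to P(V)$, with $V$ irreducible, taking some fixed point $p$ to the line of weight $-\lambda$. Then
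$$R_p\supset R_\lambda:=\{\delta\in R:(\lambda,\delta)>0\}.$$

**(0.1.2)** Put $Y=X/\!/H$. This is the closure in the Chow variety of $X^0/H$, where $X^0$ is a sufficiently small invariant open set [9, (0.1.7)]. We take $X^0/H$ smooth and open in $Y$. Thus $\mathbf C(Y)=\mathbf C(X)^H$.

The support of a cycle $Z\in Y$ is denoted $|Z|$. Each of its components is the closure of an $r$-dimensional orbit [10, Proposition 1.1]. We call these the *main orbits* of $Z$. Their stabilizers are finite.

**(0.1.3)** Let $\mathbf F$ be the algebraically closed field of Puiseux series in $\tau$, with valuation $\operatorname{ord}$. An *arc* $x\in X(\mathbf F)$ has a limit $\lim x\in X$. Put
$$\operatorname{Lim}(x)=\{\lim tx:\ t\in H(\mathbf F)\}.$$
An arc $x\in X^0(\mathbf F)$ also has a limit $Z(x)\in Y$, and every point of $Y$ arises so. We have
$$|Z(x)|=\operatorname{Lim}(x).$$
Indeed, the left side is the special fiber of the closure of the orbit of $x$. Any point of this fiber lies on a formal curve whose general point is in the orbit.

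**(0.1.4)** Given an equivariant projective embedding, let $\Delta(x)$ be the convex hull of the weights of the non-zero coordinates of $x$, and let $\Delta$ be this polytope for general $x$. The moment map takes $Hx$ onto the relative interior of $\Delta(x)$. By continuity it takes every $|Z|$ onto $\Delta$. Hence each point of $\Delta$ lies in the relative interior of $\Delta(x)$ for some $x\in|Z|$.

### (0.2) Maps from the Chow quotient.

The first lemma localizes the averaging argument of [9, (0.4.9)]. The reasoning of the second is also used in [15, §3].

**(0.2.1) Lemma.** *Let $\phi$ be an invariant rational map on $X$, regular at a point $x\in|Z|$. Then the induced rational map on $Y$ is regular at $Z$, and $\phi(Z)=\phi(x)$.*

*Proof:* We may assume that $\phi$ is a function. Its domain is open and invariant, so it contains a main orbit with $x$ in its closure. Let $m$ be the multiplicity of this orbit in $Z$. Take a small polydisc transversal to the orbit.

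By Barlet's description of the Chow variety [2], cycles near $Z$ cut on the polydisc a 0-cycle of degree $m$ which varies holomorphically. The mean of $\phi$ over this 0-cycle is holomorphic near $Z$. It equals $\phi$ at general cycles and $\phi(x)$ at $Z$. Finally, a rational function which is holomorphic at a point is regular there. ∎

**(0.2.2) Lemma.** *Let $\phi:Y\to M$ be a morphism such that the cycles in each fiber have altogether finitely many main orbits. Then $\phi$ is finite. If moreover $\phi$ is birational and $M$ is smooth, it is an isomorphism.*

*Proof:* Only finitely many cycles of a given degree can be made from finitely many components. The last assertion is Zariski's main theorem. ∎

## Chapter 1. SMOOTH QUOTIENTS.

### (1.1) Flag varieties and stable maps.

**(1.1.1)** Let $n\ge4$ and $2\in K\subset\{1,2,n-1\}$. Put $N=\{0,1,\dots,n\}$ if $1\in K$, and $N=\{1,\dots,n\}$ otherwise.

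In $\mathbf P=\{z_1+\dots+z_n=0\}\subset P^{n-1}$ consider the hyperplanes $\Pi_i=\{z_i=0\}$. Let $\overline M_{0,N}(\mathbf P,1)$ be the space of stable maps $f:(C,(q_i)_{i\in N})\to\mathbf P$ of genus 0 and degree 1. Define its subscheme
$$\mathcal M_N=\{f(q_i)\in\Pi_i\ \text{ for } 1\le i\le n\}.$$
Forgetting $q_0$ makes $\mathcal M_{\{0,\dots,n\}}$ the universal curve over $\mathcal M_{\{1,\dots,n\}}$.

**(1.1.2) Proposition.** *The scheme $\mathcal M_N$ is smooth, projective and irreducible. The maps for which $C$ is reducible, or $f(C)$ lies in some $\Pi_i$, form a normal crossing divisor.*

*Proof:* Stable maps of degree 1 have no automorphisms. So the irreducible projective variety $\overline M_{0,N}(\mathbf P,1)$ is smooth with normal crossing boundary [7, Theorems 1–3].

Let $E$ parametrize a stable map together with arbitrary hyperplanes $\Pi_i'\ni f(q_i)$, $1\le i\le n$. This is a fiber product of $n$ projective bundles, and the condition $f(C)\subset\Pi_i'$ defines a hyperplane subbundle of the $i$-th factor.

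The group $PGL(n-1)$ acts simply transitively on $n$-tuples of hyperplanes of $\mathbf P$ in general position. The corresponding open part of $E$ is therefore $PGL(n-1)\times\mathcal M_N$, and all assertions follow. ∎

**(1.1.3) Theorem.** *The Chow quotient $F(K;n)/\!/H$ is isomorphic to $\mathcal M_N$ if $n-1\in K$, and to $\overline M_{0,N}$ otherwise.*

The case $K=\{2\}$ is Kapranov's theorem. The proof occupies (1.1.4)–(1.1.7). Assume first that $n-1\in K$.

**(1.1.4) The birational map.** A point of $X$ consists of a plane $L\subset\mathbf C^n$, a hyperplane $(a_1:\dots:a_n)$ containing it and, if $1\in K$, a point $q_0\in P(L)$. Let $x_i\in L^*$ be the coordinate forms. The torus multiplies $x_i$ by $t_i$ and $a_i$ by $t_i^{-1}$.

Put $u=(a_1x_1,\dots,a_nx_n)$, and put $q_i=\ker x_i$ when $x_i\ne0$. For a general point of $X$, the linear map $u$ defines a stable map $f:P(L)\to\mathbf P$ belonging to $\mathcal M_N$. This gives $\phi:Y\dashrightarrow\mathcal M_N$. It is birational, since a general orbit has exactly one point with $a=(1:\dots:1)$.

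For a linear form $\ell$ on $\mathbf P$ put $q_\ell=\ker\ell(u)$ when $\ell(u)\neq0$. We use three kinds of invariant rational maps on $X$:

(i) the line $f(P(L))\in G(2,n-1)$, regular where $u$ has rank 2;

(ii) the point $f(q_i)$, regular where $q_i$ is defined and $u$ does not vanish at it;

(iii) the cross-ratio, with values in $P^1$, of four of the points $q_i,q_\ell$, regular where all four are defined and three are distinct.

The maps (i), (ii) and the cross-ratios of the $q_i$ are pulled back from morphisms on $\mathcal M_N$.

**(1.1.5) Proof that $\phi$ is regular.** We compute limits by lattices, as in [11]. Write $Z=Z(x)$, where the arc $x$ has $a=(1:\dots:1)$ and distinct points $q_i$.

Given a lattice $\Lambda$ in the $\mathbf F$-space $L^*$, choose $t_i$ so that each $t_ix_i$ lies in $\Lambda$ and has non-zero reduction. If these reductions span, then $x_\Lambda=\lim tx$ is a point of $|Z|$ whose marked points are the reductions of the $q_i$. At $x_\Lambda$ all the forms $x_i$ are non-zero, so $u\ne0$.

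We use finitely many lattices. The first is $\Lambda_0$, generated by the $x_i$. At $x_{\Lambda_0}$ the map $u$ is the reduction of $(x_1,\dots,x_n)$, so it has rank 2. Next, for each triple in $N$ we take a lattice for which the three points have distinct reductions. Two of the three indices are non-zero, so the spanning condition holds.

Choose general forms $\ell_1,\ell_2,\ell_3$. The points $q_{\ell_j}$ are then defined at all the chosen $x_\Lambda$. At $x_{\Lambda_0}$ they differ from each other and from all the $q_i$. Any four of our $|N|+3$ points include either three of the $q_i$ or two of the $q_{\ell_j}$. Hence every cross-ratio is regular at some $x_\Lambda$.

Cross-ratios embed $\overline M_{0,m}$ in a product of projective lines [8]. By Lemma 0.2.1, the map
$$Y\dashrightarrow G(2,n-1)\times\overline M_{0,|N|+3}$$
given by (i) and (iii) is regular at $Z$. It takes $Z$ into the open set where the line meets the hyperplanes $\ell_j=0$ in three distinct points.

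This open set has a morphism to $\overline M_{0,N}(\mathbf P,1)$: map the curve onto the line with degree 1, sending the $q_{\ell_j}$ to these three points, and then forget the three markings. The composite is $\phi$.

**(1.1.6) Proof that $\phi$ is finite.** Let $y$ lie in a main orbit of $Z$. There are finitely many choices for the sets $I=\{i:a_i\ne0\}$ and $J=\{i:x_i\neq0\}$, so fix them. If they were disjoint, scaling the coordinates in $I$ would fix $y$. Hence $u\ne0$.

Let $y'$ be a point with the same $I,J$. Suppose an isomorphism $g:L\to L'$ matches the defined marked points, and matches $u$ with $u'$ up to a scalar. Then $g$ is induced by some $t\in H$ with $ty=y'$. Indeed, rescale $g$ so that $u'g=u$. Define $t_i$ by $x_i'g=t_ix_i$ for $i\in J$, and by $t_i=a_i/a_i'$ for $i\in I\setminus J$.

If $u$ has rank 2, the orbit of $y$ is therefore determined by the values of (i) and (ii).

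If $u$ has rank 1, its image is a point $c\in\mathbf P$, and its kernel is $q_i$ for $i\in I\cap J$. The orbit is determined by $c$ and the projective configuration of the marked points. Every automorphism of this configuration comes from the stabilizer of $y$, which is finite. So at least three marked points are distinct, and the configuration is determined by cross-ratios regular at $y$. Also $c=f(q_j)$ for any $q_j\ne\ker u$.

By Lemma 0.2.1 all these values can be read from $\phi(Z)$. Lemma 0.2.2 shows that $\phi$ is an isomorphism.

**(1.1.7)** If $n-1\notin K$, omit $a$, $u$, $\Lambda_0$ and the auxiliary points. The lattices of triples show that $Y\to\overline M_{0,N}$ is regular. A main orbit is determined by $J$ and a configuration with at least three distinct points, so the map is finite. Theorem 1.1.3 is proved. ∎

**(1.1.8) Example.** For $n=4$, duality identifies $F(2,3;4)$ with $F(1,2;4)$. So $\mathcal M_{\{1,2,3,4\}}\cong\overline M_{0,5}$ is the quintic del Pezzo surface. The threefold studied in [1, 5] is the total space of the family of 4-pointed stable maps over this surface.

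### (1.2) Quotients which are projective spaces.

The quotient of $A_{n-1}(1)$ is a point. The following computation agrees with [15].

**(1.2.1) Proposition.** *The Chow quotients of $F(1,n-1;n)$ and $D_n(1)$ are $P^{n-2}$. Those of $B_n(1)$ and $C_n(1)$ are $P^{n-1}$.*

*Proof:* There are coordinates $x_{\pm i}$, $1\le i\le n$, of opposite weights. For the flag variety $x_{-i}=a_i$. In the first two cases $\sum x_ix_{-i}=0$. In type $B$ there is one more coordinate, with $x_0^2=\sum x_ix_{-i}$.

Consider the dominant map $\phi=(x_1x_{-1}:\dots:x_nx_{-n})$ to the stated projective space. A point where all the products vanish is fixed by a non-trivial subgroup of the form $t_i=t^{\pm1}$. So $\phi$ is regular on all main orbits, and hence on $Y$. Points with the same value of $\phi$ and the same vanishing coordinates form one orbit. Apply Lemma 0.2.2. ∎

### (1.3) The spinor tenfold.

**(1.3.1) Proposition** (cf. [4, Theorem 1.3]). *The Chow quotient of $D_5(5)$ is smooth, and that of $D_4(3,4)$ is isomorphic to it.*

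**(1.3.2)** The coordinates $p_I$ on $X=D_5(5)$ are labelled by even subsets $I\subset\{1,\dots,5\}$. We identify their weights with the indicator vectors of $I$. The center of $\Delta$ is then $o=(\frac12,\dots,\frac12)$.

On the chart $p_\emptyset=1$ the $p_I$ are the Pfaffians of a skew matrix $(x_{ij})$. The Weyl group carries any point into this chart. Let $\mathcal G$ be the graph of non-zero entries. If $p_I\ne0$, then $I$ has a perfect matching in $\mathcal G$.

The conditions $i\in I$ and $i\notin I$ define ten facets $\Gamma$ of $\Delta$. Each is a cross-polytope with four pairs of opposite vertices. The four corresponding products of coordinates satisfy one linear relation with coefficients $\pm1$, and define an invariant map $\phi_\Gamma:X\dashrightarrow P^2$. For example,
$$\phi_{5\notin I}=(x_{12}x_{34}:x_{13}x_{24}:x_{14}x_{23}),\qquad \phi_{1\in I}=(x_{13}p_{1245}:x_{14}p_{1235}:x_{15}p_{1234}).$$
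If $\Delta(x)$ contains the center of $\Gamma$, one of the products is non-zero at $x$. By (0.1.4) and Lemma 0.2.1 we get a morphism $\phi:Y\to(P^2)^{10}$.

**(1.3.3) The morphism $\phi$ is finite.** An orbit with graph $\mathcal G$ is determined, up to finitely many choices, by the invariant monomials attached to the minimal linear dependencies among the vectors $e_i+e_j$, $ij\in\mathcal G$. On five vertices these dependencies are 4-cycles and pairs of triangles with one common vertex.

A 4-cycle gives a ratio of coordinates of some $\phi_\Gamma$. The triangles $123$, $145$ give $x_{12}x_{13}x_{45}/x_{14}x_{15}x_{23}$. If $\mathcal G$ has a further edge, this is a product of two monomials of 4-cycles. Otherwise it equals $x_{13}p_{1245}/x_{14}p_{1235}$ at our point. Lemmas 0.2.1 and 0.2.2 give the assertion.

It now suffices to find, for each $Z$, a birational map $\pi$ to a smooth variety such that $\pi$ is regular at $Z$ and $\phi\circ\pi^{-1}$ is regular at $\pi(Z)$. Such a map is quasi-finite near $Z$, hence a local isomorphism by Zariski's main theorem. Choose $x\in|Z|$ with $o$ in the relative interior of $\Delta(x)$.

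**(1.3.4) First case: $\mathcal G$ has no bipartite component.** Then $\mathcal G$ is connected. It has a connected spanning subgraph with five edges and an odd cycle, and the weights of these edges form a basis of $Q$. So $x$ has an invariant neighborhood $H\times\mathbf A^5$. Let $\pi$ be the projection to $\mathbf A^5$. We must show that each $\phi_\Gamma$ is regular at $x$.

The polytope $\Delta(x)$ has dimension 5, so it has a vertex in $\Gamma$. After a change of chart, this vertex is $\emptyset$ and $\Gamma=\{5\notin I\}$. If all the products vanish, the new graph has no two disjoint edges on $\{1,2,3,4\}$. After renumbering, these edges lie in the triangle $123$ or all contain $1$. The matching condition then gives
$$\xi_4\le\xi_5\qquad\text{or}\qquad \xi_2+\xi_3+\xi_4\le\xi_1+\xi_5$$
for all $\xi\in\Delta(x)$. Either inequality prevents $o$ from being an interior point.

**(1.3.5) Second case: $\mathcal G$ has a bipartite component.** Every $I$ with $p_I\ne0$ meets the two sides of such a component in equally many elements. Since $o\in\Delta(x)$, the sides have equal size. This forces $\mathcal G$ to be the disjoint union of an edge and a triangle, say $12$ and $345$.

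Near $x$ normalize $x_{12}=x_{34}=x_{35}=x_{45}=1$. The residual group $\mathbf C^*$ acts on $u=(x_{13},x_{14},x_{15})$ and $v=(x_{23},x_{24},x_{25})$ with weights $1$ and $-1$. Let $\pi=([u],[v],u\otimes v)$, a birational map to the total space of $\mathcal O(-1,-1)$ on $P^2\times P^2$.

The maps $[u]$ and $[v]$ are $\phi_{2\notin I}$ and $\phi_{1\notin I}$, while $u\otimes v$ is regular and zero at $x$. So $\pi$ is regular at $Z$, with image on the zero section.

The Pfaffians $p_{12jk}$ are functions of $u\otimes v$ equal to 1 on that section. Hence $\phi_{1\in I}$ and $\phi_{2\in I}$ are regular along it. For each of the other six facets some product is non-zero at $x$, for example $x_{12}x_{34}$ or $x_{45}p_{1235}$. These $\phi_\Gamma$ are thus regular functions of $u\otimes v$ near 0. This proves that $Y$ is smooth.

**(1.3.6) The variety $X'=OG(3,8)$.** Write $\mathbf C^{10}=\mathbf C^8\oplus\mathbf C^2$ and let $\mathbf C^*=SO(2)$. Intersection with $\mathbf C^8$ makes $X\setminus X^{\mathbf C^*}$ a principal $\mathbf C^*$-bundle over $X'$, and $H/\mathbf C^*$ is the maximal torus of $PSO(8)$.

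Let $x'$ be the image of a general arc $x$. By (0.1.3), the main orbits of $Z(x)$ are exactly the preimages of those of $Z(x')$. Each constituent of $\phi$ and $\pi$ is regular on a main orbit. So the same arguments make $\pi$ a local isomorphism at $Z(x')$. The two quotients have the same local rings in their common function field, and Proposition 1.3.1 is proved. ∎

## Chapter 2. TWO OBSTRUCTIONS TO FACTORIALITY.

In this chapter $\tilde Y$ is the normalization of $Y$, and the limits $Z(x)$ are taken in $\tilde Y$.

### (2.1) Separation of variables.

**(2.1.1)** Fix a root $\alpha$ and the corresponding homomorphism $SL(2)\to G$. Let $u_\pm(z)=\exp(ze_{\pm\alpha})$ be its root subgroups. Fix an arc $x'\in X^0(\mathbf F)$ and a bounded open rectangle $\Omega$ in the positive quadrant. Put
$$x(z,w)=u_+(z)\,u_-(w)\,x',\qquad a=\operatorname{ord}z,\quad b=\operatorname{ord}w.$$
Given a finite set $\Sigma\subset\mathbf Q$, call $(z,w)$ *admissible* if $(a,b)\in\Omega$, neither $a$ nor $b$ is in $\Sigma$, and $x(z,w)\in X^0(\mathbf F)$. The last condition is Zariski open and holds at $(0,0)$.

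**(2.1.2) Proposition.** *For a suitable $\Sigma$, the limits $Z(x(z,w))$ of admissible pairs form a finite set $\Phi\subset\tilde Y$.*

*Proof:* We first show that, when $a$ avoids a finite set, all the sets $\operatorname{Lim}(u_+(z)x')$ lie in one finite union of orbits.

In an equivariant embedding, the coordinates of $u_+(z)x'$ are polynomials in $\mathbf F[z]$, of weights $\mu_j$. Outside finitely many values of $a$, each non-zero polynomial has a unique term $c_jz^{m_j}$ of least order. There are finitely many choices of these terms, so fix one.

Consider a limit point whose non-zero coordinates are indexed by $J$. On $J$ the number $\operatorname{ord}c_j+m_ja$ is an affine function of $\mu_j$. The point lies in the orbit of $(\bar c_j\bar z^{m_j})_{j\in J}$, where a bar denotes the leading coefficient.

If $m_j$ is not an affine function of $\mu_j$ on $J$, this can happen for at most one $a$, which we exclude. If it is, the factors $\bar z^{m_j}$ can be removed by $H$ and a scalar, so the orbit does not depend on $z$. This proves the claim. The same argument applies to $u_-$.

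Now let $t\in H(\mathbf F)$. Then
$$t\,x(z,w)=u_+(z_1)u_-(w_1)\,tx',\qquad z_1=\alpha(t)z,\quad w_1=\alpha(t)^{-1}w.$$
If $\operatorname{ord}z_1>0$, the limit lies in $\operatorname{Lim}(u_-(w)x')$. Otherwise $\operatorname{ord}w_1>0$, since $a+b>0$. With $\kappa=1+zw$ we have
$$u_+(z_1)u_-(w_1)=u_-(w_1/\kappa)\,\alpha^\vee(\kappa)\,u_+(z_1/\kappa).$$
The first two factors on the right tend to 1. So the limit lies in $\operatorname{Lim}(u_+(z/\kappa)x')$, and $\operatorname{ord}(z/\kappa)=a$.

Thus only finitely many main orbits occur. This leaves finitely many cycles, and finitely many points of $\tilde Y$. ∎

**(2.1.3)** Let $\mathcal O_\Phi$ be the normal semilocal ring of rational functions regular on $\Phi$. Cartier divisors on its spectrum are principal. In particular it is a unique factorization domain if $\tilde Y$ is locally factorial.

Suppose $h\in\mathbf C(Y)$ pulls back to a non-zero function $h(z,w)\in\mathbf F(z,w)$. Let $\hat h(a,b)$ be its value under the valuation
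$$\sum c_{ij}z^iw^j\longmapsto\min(\operatorname{ord}c_{ij}+ia+jb).$$
This function is continuous and piecewise affine. For rational $a,b$ it equals $\operatorname{ord}h(\xi\tau^a,\eta\tau^b)$ with general $\xi,\eta\in\mathbf C$. Hence $\hat h\ge0$ on $\overline\Omega$ when $h\in\mathcal O_\Phi$.

**(2.1.4) Proposition.** *Let $A\in\mathcal O_\Phi$ have bounded order on admissible pairs, and let $h$ divide $A$ in $\mathcal O_\Phi$. Then on $\overline\Omega$*
$$\hat h(a,b)+\hat h(a',b')=\hat h(a,b')+\hat h(a',b).$$

*Proof:* On admissible pairs $0\le\operatorname{ord}h\le\operatorname{ord}A$. Let $I\times J$ be one of the open rectangles into which $\Sigma$ cuts $\Omega$. Fix a rational $b\in J$ and put $w=\eta\tau^b$ with $\eta$ general.

The rational function $h(\cdot,w)$ has bounded order at all but finitely many points of the annulus $\operatorname{ord}z\in I$. So it has no zero or pole there. Splitting it into linear factors, we see that $\hat h$ is affine in $a\in I$.

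By symmetry and continuity, $\hat h=c_0+c_1a+c_2b+c_3ab$ on $I\times J$. As $\hat h$ is piecewise affine, $c_3=0$. The identity therefore holds in each closed small rectangle, and the general case follows by adding. ∎

### (2.2) Hexagons.

For $R_0\subset R_p$, let $Q_0\subset Q$ be the lattice generated by $R_0$, and let $S\subset H$ be the common kernel of $R_0$.

**(2.2.1) Theorem.** *Suppose that the image of $R_p$ in $(Q/Q_0)\otimes\mathbf Q$ contains six vectors*
$$\beta,\quad-\beta,\quad\gamma,\quad-\gamma,\quad\beta+\gamma,\quad-\beta+\varepsilon\gamma,\tag{2.2.2}$$
*where $\beta,\gamma$ are independent and $\varepsilon=\pm1$. Then $\tilde Y$ is not $\mathbf Q$-factorial.*

For $G(3,6)$ this is the configuration behind the known singular points [14] and the bipyramids of [16].

**(2.2.3) Choice of the arc.** Let $S^0$ be the identity component of $S$, and $M$ its centralizer in $G$. The group $M$ is connected, with connected center $S^0$. It preserves the component of $X^{S^0}$ through $p$. Let $x_0\in U_p$ be a general point of this component. Then $y_\delta(x_0)\neq0$ for $\delta\in R_0$.

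The non-zero weight spaces in $\mathfrak g$ of the connected center of a Levi subgroup are irreducible modules over that subgroup [12]. The elements of $\mathfrak g_{\pm\beta}$ which vanish along our component form a submodule. It is proper, since $\pm\beta$ are tangent weights at $p$, so it is zero. Choose a root $\alpha$ with image $\beta$. Then both vector fields $e_{\pm\alpha}$ are non-zero at $x_0$.

For each vector $\chi$ in (2.2.2) select a coordinate on $U_p$ of $S^0$-weight $\chi$, and call it $y_\chi$. For $\chi=\pm\beta$ we require its derivative along $e_{\pm\alpha}$ at $x_0$ to be non-zero. Define the arc $x'$ by
$$y_\delta(x')=y_\delta(x_0)+c_\delta\tau^{k_\delta},\qquad \delta\in R_p.\tag{2.2.4}$$
The exponent is 1 for $y_{\pm\gamma}$, is 2 for $y_{\beta+\gamma}$ and $y_{-\beta+\varepsilon\gamma}$, and is very large for all other coordinates. For general $c_\delta\in\mathbf C$ we have $x'\in X^0(\mathbf F)$. Take $\Omega=(1,3)\times(1,3)$.

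**(2.2.5) Six points of the limit cycle.** Let $(z,w)$ be admissible and $Z=Z(x(z,w))$. Attach to the vectors (2.2.2), in order, the numbers $m_\chi=a,b,1,1,2,2$. Fix a plane of rational cocharacters of $S^0$ on which $\beta,\gamma$ are coordinates.

The inequalities $m_\chi+\chi\ge0$ define a polygon with six sides. Indeed, the last four give a quadrilateral with vertices at $\beta=-3,-1,1,3$, and the first two cut off its extreme vertices.

Take a rational $\ell$ inside the side belonging to $\chi$, and put
$$x_\chi=\lim\tau^\ell x(z,w)=\lim u_+(\tau^{\beta(\ell)}z)\,u_-(\tau^{-\beta(\ell)}w)\,\tau^\ell x'\in|Z|.$$
Only the parameter belonging to $\chi$ survives. Thus $x_\chi$ is $u_+(\bar z)x_0$, or $u_-(\bar w)x_0$, or is obtained from $x_0$ by giving $y_\chi$ a non-zero value.

The curves $s\mapsto u_\pm(s)x_0$ are contracted to $x_0$ by $S^0$, so they lie in $U_p$. By homogeneity, coordinates of weight zero are constant on them, and $y_{\pm\beta}$ is a non-zero multiple of $s$.

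In all six cases, therefore, $y_\chi$ and the $y_\delta$ with $\delta\in R_0$ are non-zero at $x_\chi$. It follows that along $x(z,w)$ the order of $y_\chi$ is $m_\chi$, and the order of these $y_\delta$ is 0.

**(2.2.6) End of the proof.** Choose $d>0$ and Laurent monomials $\rho_i$ in the $y_\delta$, $\delta\in R_0$, so that the following functions are $H$-invariant:
$$A=\rho_1\Big(\frac{y_\beta y_\gamma}{y_{\beta+\gamma}}\Big)^d,\qquad B=\rho_2\Big(\frac{y_{-\beta}y_{\varepsilon\gamma}}{y_{-\beta+\varepsilon\gamma}}\Big)^d,\qquad C=\rho_3(y_\gamma y_{-\gamma})^d.$$
Each of $A$, $B$, $C/A$, $C/B$ has just one of the six $y_\chi$ in its denominator, so it is regular at that $x_\chi$. By Lemma 0.2.1 all four lie in $\mathcal O_\Phi$. The orders of $A,B,C$ on admissible pairs are $d(a-1)$, $d(b-1)$ and $2d$.

Suppose $\tilde Y$ is $\mathbf Q$-factorial. After raising $A,B,C$ to a common power, the divisor $\min(\operatorname{div}A,\operatorname{div}B)$ has an equation $h\in\mathcal O_\Phi$. Then $h$ divides $A$ and $B$, and $AB/h$ divides $C$. Therefore
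$$d\max(0,\,a+b-4)\le\hat h(a,b)\le d\min(a-1,\,b-1).$$
So $\hat h$ vanishes at $(1,1)$, $(1,3)$, $(3,1)$ and equals $2d$ at $(3,3)$. This contradicts Proposition 2.1.4. ∎

### (2.3) Roots of order two.

**(2.3.1) Theorem.** *Let $\lambda$ be a weight of $X$. Suppose that $R_0\subset R_\lambda$ and $\alpha\in R_\lambda$ satisfy*

a) *$\alpha\notin Q_0$ and $2\alpha\in Q_0$;*

b) *$\langle\mu,\alpha^\vee\rangle$ is odd for some $\mu\in R_0\cup\{\lambda\}$.*

*Then $\tilde Y$ is not locally factorial.*

Take $p$ and $V$ as in (0.1.1), and let $x_0$ be a general point of $U_p^S$.

**(2.3.2) Lemma.** *The vector fields $e_\alpha$ and $e_{-\alpha}$ are linearly independent at $x_0$.*

*Proof:* Let $v\in V$ represent the image of $x_0$. The identity component $M$ of the centralizer of $S$ preserves the closure of $U_p^S$. So the weights occurring in $v$ are those of an $M$-submodule of $V$. They lie in $-\lambda+Q_0$ and are stable under the Weyl group $W_M$. They include $-\lambda$, and $-\lambda+\delta$ for $\delta\in R_0$. By b), one of them is odd on $\alpha^\vee$.

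The mean of $W_M\lambda$ is orthogonal to $R_0$, hence to $\alpha$, whereas $(\lambda,\alpha)>0$. Thus $\alpha^\vee$ takes both signs on the weights of $v$. It follows that $e_\alpha v\ne0$ and $e_{-\alpha}v\ne0$.

Suppose a non-zero $e=ce_\alpha+c'e_{-\alpha}$ vanishes at $x_0$, so that $ev\in\mathbf Cv$. Comparing weights modulo $Q_0$ gives $ev=0$. Then $cc'\ne0$, so $e$ is semisimple and $v$ is fixed by a maximal torus of $SL(2)$. This torus contains $-1$, which contradicts the presence of an odd weight. ∎

**(2.3.3) Proof of Theorem 2.3.1.** Both tangent vectors $e_{\pm\alpha}x_0$ have $S$-weight $\alpha|_S$. Multiply the coordinates of this $S$-weight by Laurent monomials in the $y_\delta$, $\delta\in R_0$, and take linear combinations. By the lemma we obtain functions $y_+,y_-$ of $H$-weight $\alpha$, regular and zero at $x_0$, whose differentials are dual to $e_{\pm\alpha}x_0$.

Let $\rho$ be a Laurent monomial of the same kind, of weight $2\alpha$. The functions
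$$A=y_+^2/\rho,\qquad B=y_-^2/\rho$$
are invariant and regular at $x_0$.

Choose $s\in S$ of finite order with $\alpha(s)=-1$. Its action shows that the power series $y_\pm(u_+(z)u_-(w)x_0)$ are odd. So they equal $z$ and $w$ up to terms of degree at least 3.

Define $x'$ by (2.2.4), now with rational $k_\delta\ge1$ satisfying $e^{2\pi ik_\delta}=\delta(s)$. Take $\Omega=(\frac15,\frac35)\times(\frac15,\frac35)$. For admissible pairs $\lim x(z,w)=x_0$, so $A,B\in\mathcal O_\Phi$. All error terms in $y_\pm$ have order greater than $\frac35$. Hence the orders of $A$ and $B$ are $2a$ and $2b$.

Suppose $\mathcal O_\Phi$ is factorial. Write the invariant function $y_+/y_-$ as $g/g'$ in lowest terms. Then $A=hg^2$ and $B=hg'^2$ with $h\in\mathcal O_\Phi$. So $0\le\hat h\le\min(2a,2b)$, and Proposition 2.1.4 gives
$$0\le\hat h(\tfrac12,\tfrac12)\le\hat h(\tfrac15,\tfrac12)+\hat h(\tfrac12,\tfrac15)\le\tfrac45.$$

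On the other hand, the automorphism $\tau^k\mapsto e^{2\pi ik}\tau^k$ of $\mathbf F$ takes the arc $x(\xi\tau^{1/2},\eta\tau^{1/2})$ to its translate by $s$. Invariant functions therefore have integral order along this arc. Consequently $\hat h(\frac12,\frac12)=1-2\hat g(\frac12,\frac12)$ is an odd integer, a contradiction. ∎

## Chapter 3. THE CLASSIFICATION.

### (3.1) Basic obstructed weights.

**(3.1.1)** In each row below, all listed roots are positive on $\lambda$. Modulo $R_0$, the six roots in the last column have the form (2.2.2), in that order. In row 4 we have $\varepsilon=1$, and elsewhere $\varepsilon=-1$.

| | Type | $\lambda$ | $R_0$ | Six roots |
|---|---|---|---|---|
| 1 | $A_5$ | $(1,0,1,0,1,0)$ | $e_1-e_2,\ e_3-e_4,\ e_5-e_6$ | $e_1-e_4,\ e_3-e_2,\ e_3-e_6,\ e_5-e_4,\ e_1-e_6,\ e_5-e_2$ |
| 2 | $A_4$ | $(1,-1,1,-1,0)$ | $e_1-e_2,\ e_3-e_4$ | $e_1-e_4,\ e_3-e_2,\ e_3-e_5,\ e_5-e_4,\ e_1-e_5,\ e_5-e_2$ |
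| 3 | $D_4$ | $(1,0,-1,0)$ | $e_1-e_2,\ e_2-e_3$ | $e_1+e_4,\ -e_3-e_4,\ e_1-e_4,\ e_4-e_3,\ e_1+e_2,\ -e_2-e_3$ |
| 4 | $D_4$ | $(2,1,1,0)$ | $e_1\pm e_2$ | $e_1+e_4,\ e_1-e_4,\ e_1+e_3,\ e_1-e_3,\ e_3+e_4,\ e_3-e_4$ |
| 5 | $D_5$ | $\frac12(3,-1,-1,1,-1)$ | $e_1-e_2,\ e_1-e_3,\ e_4-e_5$ | $e_1+e_4,\ -e_2-e_5,\ e_1-e_4,\ e_4-e_2,\ e_1+e_2,\ -e_2-e_3$ |

*Row 6* is a minuscule weight of $E_6$. Let $e_i,f_j,g_k$ be the weights of the standard representations of three orthogonal copies of $A_2$. The roots of $E_6$ are those of the three copies together with $\pm(e_i+f_j+g_k)$. Take
$$\lambda=e_1-f_1,\qquad R_0=\{e_1-e_2,\ e_1-e_3,\ f_2-f_1,\ f_3-f_1\}\subset R_\lambda.$$
The roots $e_1+f_2+g_k$ and $-(e_2+f_1+g_k)$ lie in $R_\lambda$ and have images $\pm g_k$. This is (2.2.2) with $\beta=g_1$, $\gamma=g_2$, $\varepsilon=-1$.

**(3.1.2)** The following rows satisfy the hypotheses of Theorem 2.3.1.

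| | Type | $\lambda$ | $R_0$ | $\alpha$ | $\mu$ |
|---|---|---|---|---|---|
| 7 | $B_2$ | $(\frac32,\frac12)$ | $e_1\pm e_2$ | $e_1$ | $\lambda$ |
| 8 | $B_3$ | $(1,1,0)$ | $e_1\pm e_3,\ e_2$ | $e_1+e_2$ | $e_2$ |
| 9 | $B_3$ | $(\frac12,\frac12,\frac12)$ | $e_i+e_j\ (i<j)$ | $e_1$ | $\lambda$ |
| 10 | $C_3$ | $(1,1,0)$ or $(1,1,1)$ | $2e_1,\ 2e_2,\ e_2+e_3$ | $e_1+e_2$ | $e_2+e_3$ |
| 11 | $G_2$ | $\omega_1$ or $\omega_2$ | $\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2$ | $2\alpha_1+\alpha_2$ | $\alpha_1+\alpha_2$ |

**(3.1.3)** Say that $X$ *contains* a row if $R$ has a subsystem of that type, and some weight of $X$ projects orthogonally to the listed weight of the subsystem. The conditions just checked involve only linear relations and scalar products inside the subsystem. Hence the corresponding theorem applies to $X$.

### (3.2) The list of smooth Chow quotients.

**(3.2.1) Theorem.** *Let $G$ be simple. The following conditions are equivalent:*

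(1) *$X/\!/H$ is smooth;*

(2) *the normalization of $X/\!/H$ is locally factorial;*

(3) *up to an isomorphism of Dynkin diagrams, $X$ is one of*
$$A_{n-1}(K)\ \text{ with } K\subset\{1,2,n-1\},\qquad B_n(1),\quad C_n(1),\quad D_n(1),\qquad D_4(3,4),\quad D_5(5).$$

*In types $A$, $D$, $E$ they are also equivalent to $\mathbf Q$-factoriality of the normalization.*

*Proof:* Chapter 1 shows that (3) implies (1), and (1) clearly implies (2). It remains to see that every other $X$ contains a row, and that in types $A,D,E$ it contains one of rows 1–6.

*Type $A_{n-1}$.* If $K$ contains some $k$ with $3\le k\le n-3$, then $\omega_k$ gives row 1. Otherwise $n\ge5$ and $K\supset\{2,n-2\}$. Then $\omega_2+\omega_{n-2}=(1,1,0,\dots,0,-1,-1)$ gives row 2.

*Type $D_n$, $n\ge4$.* A weight $\omega_k$ with $2\le k\le n-2$ has at least two coordinates 1 and two coordinates 0, and gives row 3. So let $K\subset\{1,n-1,n\}$.

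- For $n\ge6$ either half-spin weight gives row 1, which leaves only $K=\{1\}$.
- For $n=5$ the weight $\omega_4+\omega_5=(1,1,1,1,0)$ gives row 2, while $\omega_1+\omega_4$ and $\omega_1+\omega_5$ give row 5. This leaves the one-element sets.
- For $n=4$ the weight $\omega_1+\omega_3+\omega_4$ is row 4. All proper subsets of $\{1,3,4\}$ are on the list by triality.

*Type $E_n$.* Let $k\in K$. If $k$ is not an end node, it is also not an end node of some subdiagram of type $D$, and we get row 3. Node 1 gives row 6 in the subdiagram $E_6$, and so does node 6 of $E_6$.

The weights $\omega_2$ of the subdiagram $E_6$ and $\omega_8$ of $E_8$ are roots. All roots are conjugate, so they give row 3. Finally, the 56 weights conjugate to $\omega_7$ of $E_7$ restrict to $E_6$ as $27+\overline{27}+1+1$, and give row 6.

*Types $B_n$ and $C_n$.* For $n\ge3$, each $\omega_k$ with $k\ge2$ gives one of rows 8–10 on three suitable coordinates. For $n=2$ only $K=\{1,2\}$ is missing from the list, and this is row 7.

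*Type $F_4$.* The weights $\omega_2,\omega_3$ give rows 8 and 9 in the subdiagram $B_3$. The weights $\omega_1,\omega_4$ are a long and a short root. They are conjugate to $e_1+e_2$ in $B_3$ and $C_3$ respectively, and give rows 8 and 10.

*Type $G_2$.* Every $X$ contains row 11. ∎

**(3.2.2) Corollary.** *Let $G$ be semisimple and $X=\prod X_i$ the decomposition according to its simple factors. Then $X/\!/H$ is smooth if and only if every $X_i$ is on the list (3). In that case it is the product of the quotients of the $X_i$.*

*Proof:* A row contained in a factor is contained in $X$, which proves necessity.

Conversely, let all the factors be on the list. The proofs in Chapter 1 show that the local ring of each $Y_i$ at a cycle is a localization of an algebra generated by invariant functions, each regular at some point of that cycle. By (0.1.3), the support of a limit cycle in $X$ is the product of the supports of the limit cycles in the $X_i$. So the birational map $Y\to\prod Y_i$ is regular by Lemma 0.2.1, and is an isomorphism by Lemma 0.2.2. ∎
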